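\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}

\title{Hendrickson's conjecture for graphs of small stress deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hendrickson's conjecture, that every $(d+1)$-connected redundantly rigid graph is globally rigid in $\R^d$, is false for $d\geq 3$. Its range of validity is determined here in terms of the rank of generic stress matrices. The conjecture is proved, in every dimension, for graphs on $n$ vertices with a stress matrix of rank at least $n-d-4$. Connectivity alone is shown to suffice when there is a nonzero stress matrix of rank at least $n-d-3$. Both bounds are best possible for $d\geq 3$. It follows that the iterated cone over $K_{5,5}$ is the unique smallest counterexample in each such dimension. Global rigidity is also characterised for graphs obtained from a globally rigid graph by up to three vertex splits or spider splits.
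\end{abstract}

\section{Introduction}

A \emph{framework} $(G,p)$ in $\R^d$ consists of a simple graph $G=(V,E)$ on $n$ vertices and a map $p:V\to\R^d$. It is \emph{globally rigid} if its edge lengths determine $p$ up to isometry. For generic $p$ this property depends only on $G$ \cite{Con05,GHT}. Hendrickson \cite{Hen} proved that a globally rigid graph with $n\geq d+2$ is $(d+1)$-connected and \emph{redundantly rigid}, that is, rigid after the deletion of any edge. He conjectured the converse. The conjecture is true for $d\leq 2$ \cite{JJ}, but Connelly \cite{Con91} found counterexamples for every $d\geq 3$, beginning with $K_{5,5}$ in $\R^3$. Further families are given in \cite{FJ,JKT}.

There is, on the other hand, an algebraic characterisation in all dimensions. A stress matrix of a generic framework has rank at most $n-d-1$, and $G$ is globally rigid exactly when this bound is attained \cite{Con05,GHT}. We call the difference between $n-d-1$ and the largest rank attained the \emph{stress deficiency} of $G$. Thus every counterexample to Hendrickson's conjecture has positive deficiency.

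In this paper we ask how close to globally rigid a counterexample can be, and how small it can be. We answer both questions in every dimension. Our first main result (Theorem~\ref{thm:two}) says that deficiencies one and two do not occur among $(d+1)$-connected graphs with a nonzero stress. Our second (Theorem~\ref{thm:three}) says that Hendrickson's conjecture holds whenever the deficiency is at most three. For every $d\geq 3$ it fails at deficiency four. We deduce that the join of $K_{5,5}$ and $K_{d-3}$ is the only counterexample with at most $d+7$ vertices (Theorem~\ref{thm:smallest}).

The closest earlier results that we know of are the following. Jord\'an \cite{Jor} characterised the globally rigid graphs with at most $d+4$ vertices. Cruickshank \cite{Cru} recently proved Whiteley's conjecture that a nontrivial vertex split preserves global rigidity, using stress matrices of maximum rank and the criterion of \cite{CJT}. A split raises the deficiency of a rigid graph by at most one, so his theorem also follows from the first case of Theorem~\ref{thm:two}. Our results cover spider splits as well, and sequences of up to three splits whose intermediate graphs need not be globally rigid (Corollary~\ref{cor:split}).

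Our method has some resemblance to the approach of Nixon, Schulze, Tanigawa and Whiteley \cite{NSTW} to frameworks on expanding spheres. They place the joints on concentric spheres and treat the radii as variables. Their key step \cite[Lemma 3.5]{NSTW} concerns a motion that survives in generic position: its equations must persist when that position is changed, and the resulting identity restricts the motion. We consider a stress matrix with too large a kernel. Its persistence gives a quadratic identity on the deformations of the kernel, and expanding the sphere of a single joint gives deformations that can be written down explicitly.

The paper is arranged as follows. In Section~\ref{sec:spheres} we describe stresses on concentric spheres and derive the quadratic identity. Section~\ref{sec:prelim} contains two lemmas on spaces of symmetric matrices and the first consequences of the identity. These hold for any deficiency. In Section~\ref{sec:comb} we prove the main theorems and show that they are sharp. Section~\ref{sec:appl} treats small graphs and splitting operations, and Section~\ref{sec:concl} lists some remaining questions.

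\section{Stresses on concentric spheres}\label{sec:spheres}

Throughout, $n\geq d+2$ and $D=d+1$. A \emph{stress} of $(G,p)$ is a map $\omega:E\to\R$ with $\sum_{j:ij\in E}\omega_{ij}(p(i)-p(j))=0$ for every $i\in V$. Its \emph{stress matrix} is the matrix of the quadratic form $\sum_{ij\in E}\omega_{ij}(x_i-x_j)^2$ on $\R^V$. The largest rank of a stress matrix is the same for all generic frameworks. We denote it by $s=s_d(G)$, so that the stress deficiency is
\[
k=n-D-s.
\]
We use the following results.

\begin{theorem}\label{thm:known}
Let $G$ be a graph with at least $d+2$ vertices.
\begin{itemize}
\item[(a)] {\rm\cite{Con05,GHT}} $G$ is globally rigid in $\R^d$ if and only if $k=0$.
\item[(b)] {\rm\cite{Hen}} If $G$ is globally rigid in $\R^d$, then it is $(d+1)$-connected and redundantly rigid in $\R^d$.
\end{itemize}
\end{theorem}

Let $\cM$ be the space of real symmetric $V\times V$ matrices whose $ij$ entry is zero whenever $i$ and $j$ are distinct and non-adjacent. Its orthogonal complement $\cM^\perp$ under the trace inner product consists of the symmetric matrices that vanish on the diagonal and on $E$. For $x,y\in\R^V$ put $x\circ y=xy^\top+yx^\top$. For subspaces $A,B$, let $A\circ B$ be the span of such products and let $\Sym A=A\circ A$. We use the same notation for symmetric products of linear functionals.

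We regard the rows of a matrix $P\in\R^{V\times D}$ as joints, each on its own sphere about the origin, and put
\[
\St(P)=\{\Omega\in\cM:\Omega P=0\}.
\]
If the rows are $(p(i),1)$, then $\St(P)$ is the space of stress matrices of $(G,p)$. Changing the radii replaces $P$ by $\Delta P$ for an invertible diagonal matrix $\Delta$, and replaces $\St(P)$ by $\Delta^{-1}\St(P)\Delta^{-1}$. Hence, for generic $P$, the matrices in $\St(P)$ have the same ranks and supports as the stress matrices of a generic framework in $\R^d$. We call $P$ \emph{regular} if $\dim\St(P)$ is as small as possible.

\begin{lemma}\label{lem:persist}
Let $P$ be regular and let $\Omega\in\St(P)$. Then $\rank\Omega\leq s$. For every $\dot P\in\R^{V\times D}$ the equation $\Gamma P+\Omega\dot P=0$ has a solution $\Gamma\in\cM$. For each such solution there is a smooth curve $\Omega(\tau)\in\St(P+\tau\dot P)$ with $\Omega(0)=\Omega$ and $\Omega'(0)=\Gamma$.
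\end{lemma}
\begin{proof}
Near $P$, the spaces $\St(\cdot)$ are the kernels of a smooth family of linear maps of constant rank. So every member of $\St(P)$ extends to a smooth local section. Since generic matrices are dense, $\rank\Omega\leq s$. Differentiating a section through $\Omega$ along $P+\tau\dot P$ gives one solution $\Gamma$. Any other solution differs from it by some $\Gamma_0\in\St(P)$. It is obtained by adding $\tau\Gamma_0(\tau)$ to the curve, where $\Gamma_0(\tau)$ is a section through $\Gamma_0$.
\end{proof}

Now fix a generic $P$ and a matrix $\Omega\in\St(P)$ of rank $s$. We use the letter $P$ for its column space as well. Put
\[
K=\ker\Omega,\qquad U=K^*,\qquad W=\im\Omega=K^\perp .
\]
Then $P\subseteq K$, $\dim K=D+k$ and $\dim W=s$. Let $q_i\in U$ be evaluation at the vertex $i$. These vectors span $U$. For $S\subseteq V$ let $K^S$ be the space of members of $K$ that vanish on $S$. Any $D$ rows of $P$ are independent, so
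\begin{equation}\label{eq:gp}
\dim K^S=D+k-|S|\ \text{ if }|S|\leq D,\qquad \dim K^S\leq k\ \text{ if }|S|\geq D.
\end{equation}

Our main object is the space
\[
\cX=\cM^\perp\cap\Sym K .
\]
It consists of the matrices that witness failure of the Strong Arnold Property of \cite{CdV} for $\Omega$. We view $X\in\cX$ both as a symmetric bilinear form on $U$, with $X(q_i,q_j)=X_{ij}$, and as a linear map $U\to K$, with $Xq_i$ the $i$-th column of $X$. A vector $u\in U$ is \emph{null} if $X(u,u)=0$ for all $X\in\cX$. Each $q_i$ is null, and so is every vector in $\langle q_i,q_j\rangle$ when $ij\in E$. We write $r(u)=\dim\cX u$, where $\cX u=\{Xu:X\in\cX\}$.

The pseudo-inverse $\Omega^+$ gives a nondegenerate symmetric form $\langle w,w'\rangle=w^\top\Omega^+w'$ on $W$. The columns $w_i=\Omega e_i$ satisfy $\langle w_i,w_j\rangle=\Omega_{ij}$. For $X\in\cX$, define a symmetric form on $\Hom(K,W)=U\otimes W$ by
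\[
B_X(u\otimes w,u'\otimes w')=X(u,u')\langle w,w'\rangle .
\]
Part (a) of the next result is essentially the linearity of Gauss fibres used in \cite{GHT}; see also \cite{Gar}.

\begin{proposition}\label{prop:identity}
\begin{itemize}
\item[(a)] $\dim\cX\geq\binom{k+1}{2}$.
\item[(b)] There is a subspace $T\subseteq U\otimes W$ such that the restriction map $T\to\Hom(P,W)$ is surjective, $B_X(T,T)=0$ for all $X\in\cX$, and $q_i\otimes w_i\in T$ for all $i\in V$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\mathcal T=(\cM^\perp+K\circ P)^\perp$. This is the space of $\Gamma\in\cM$ that map $P$ into $W$. For such a $\Gamma$ we have $\Gamma P=-\Omega\dot P$ for some $\dot P$. So Lemma~\ref{lem:persist} gives a curve $\Omega(\tau)$ in $\cM$ through $\Omega$, with tangent $\Gamma$ and rank at most $s$. Write $\Omega(\tau)$ in blocks according to $\R^V=W\oplus K$. The $W$-block is invertible for small $\tau$, so its Schur complement is zero. Thus
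\begin{equation}\label{eq:schur}
x^\top\Omega(\tau)y=\tau^2\,x^\top\Gamma\Omega^+\Gamma y+O(\tau^3)\qquad(x,y\in K).
\end{equation}

The linear term in (\ref{eq:schur}) shows that $\mathcal T$ is orthogonal to $\Sym K$. Hence $\Sym K\subseteq\cM^\perp+K\circ P$, and so $\Sym K=\cX+K\circ P$. Since $\Sym K/(K\circ P)\cong\Sym(K/P)$, this proves (a).

It also shows that each $\Gamma\in\mathcal T$ maps $K$ into $W$. Let $T$ be the space of these maps. Every linear map $P\to W$ is given by $-\Omega\dot P$ for some $\dot P$, so Lemma~\ref{lem:persist} gives the surjectivity. For $X\in\cX$ we have $\tr(X\Omega(\tau))=0$ for all $\tau$. The quadratic term in (\ref{eq:schur}) therefore gives
\[
B_X(\Gamma|_K,\Gamma|_K)=\tr(X\Gamma\Omega^+\Gamma)=0,
\]
and $B_X(T,T)=0$ follows by polarisation. Finally, changing the radius of the sphere of $i$ gives the matrix $\Gamma=e_ie_i^\top\Omega+\Omega e_ie_i^\top\in\cM$. It sends $x\in K$ to $x_iw_i$. So it lies in $\mathcal T$ and restricts to $q_i\otimes w_i$.
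\end{proof}

\section{Preliminary observations}\label{sec:prelim}

This section collects the linear algebra needed in Section~\ref{sec:comb}.

\subsection{Spaces of symmetric matrices}

The first lemma uses the leading entry method of Meshulam \cite{Mes}. The second uses the Schur complement argument that goes back to Flanders \cite{Fla}.

\begin{lemma}\label{lem:leading}
Let $\cL$ be a linear space of real symmetric $m\times m$ matrices with zero diagonal, and let $r_j$ be the dimension of the space of their $j$-th columns.
\begin{itemize}
\item[(a)] $2\dim\cL\leq r_1+\dots+r_m$.
\item[(b)] If $r\in\{1,2\}$ and $r_j\leq r$ for all $j$, then $\cL$ contains a matrix of rank at least $\frac2r\dim\cL$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose real numbers $a_1,\dots,a_m$ so that the sums $a_e=a_j+a_l$ over pairs $e=jl$ are distinct, and order the pairs by increasing $a_e$. Gaussian elimination gives a basis $(Y^e)_{e\in F}$ of $\cL$ in which $Y^e$ has entry $1$ at $e$ and entry $0$ at all earlier pairs. The entries indexed by $F$ are independent linear functionals on $\cL$. So $j$ has degree at most $r_j$ in the graph $F$, which proves (a).

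Let $\Delta={\rm diag}(\tau^{a_1},\dots,\tau^{a_m})$. As $\tau\to0^+$, the matrix $\tau^{-a_e}\Delta Y^e\Delta$ tends to $e_j\circ e_l$, where $e=jl$. Hence every symmetric matrix supported on $F$ is a limit of matrices congruent to members of $\cL$. If $r=1$, then $F$ is a matching and supports a matrix of rank $2|F|$. If $r=2$, then $F$ is a disjoint union of paths and cycles. A path or cycle with $t$ edges supports a matrix of rank at least $t$.
\end{proof}

\begin{lemma}\label{lem:rank3}
Let $\cL$ be a linear space of symmetric forms of rank at most three on a real vector space $H$. Then either $\cL\subseteq\Sym\Phi$ for some $\Phi\subseteq H^*$ of dimension at most three, or $\cL\subseteq\eta\circ H^*+\langle\varphi\circ\varphi\rangle$ for some $\eta,\varphi\in H^*$ with $\eta\neq0$.
\end{lemma}
\begin{proof}
Take $Y\in\cL$ of maximum rank and write $H=H_1\oplus\ker Y$. Let $A$ be the nonsingular block of $Y$, and let $Y'\in\cL$ have blocks $\left(\begin{smallmatrix}A'&B\\B^\top&C\end{smallmatrix}\right)$. The Schur complement of $A+\varepsilon A'$ in $Y+\varepsilon Y'$ vanishes for small $\varepsilon$. So $C=0$ and $B^\top(A+\varepsilon A')^{-1}B=0$. If $B=0$ for all $Y'$, then the first alternative holds.

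Suppose not. The column space of each $B$ is totally isotropic for $A^{-1}$, so it has dimension at most one. A linear space of matrices of rank at most one has a common column space or a common row space. In the latter case the columns form a linear space of isotropic vectors, which again has dimension one. So all columns of all the blocks $B$ are multiples of one $\eta\in H_1^*$, which we extend by zero on $\ker Y$.

When $B\neq0$ we have $\eta^\top(A+\varepsilon A')^{-1}\eta=0$. This means that $A+\varepsilon A'$ is singular on $H_1\cap\ker\eta$, a space of dimension at most two. Hence $Y+\varepsilon Y'$ has rank at most one on $\ker\eta$. This holds on a nonempty open subset of $\cL$, and so on all of $\cL$. A linear space of symmetric forms of rank at most one is spanned by a single square, which gives the second alternative.
\end{proof}

\subsection{Ranks of matrices in $\cX$}

We now bound the ranks in $\cX$ from above using Proposition~\ref{prop:identity}, and from below using connectivity. For a vertex $i$ with $w_i\neq0$, put
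\[
U_i=\{u\in U:u\otimes w_i\in T\}.
\]

\begin{lemma}\label{lem:upper}
Suppose that $s\geq1$. Then every $X\in\cX$ has rank at most $2k$. If $\rank X=2k$, then the following hold for all vertices $i,j$ with $w_i,w_j\neq0$ and all $Y\in\cX$.
\begin{itemize}
\item[(a)] $\ker X+\langle q_i\rangle\subseteq U_i$ and $\dim U_i\leq D$.
\item[(b)] $YU_i\subseteq XU_i$.
\item[(c)] If $\Omega_{ij}\neq0$, where possibly $i=j$, then $Y(U_i,U_j)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Phi=\im X\subseteq K$ and $\rho=\dim\Phi$. Let $\bar T$ be the image of $T$ in $\Hom(\Phi,W)$. Since $\dim(\Phi\cap P)\geq\rho-k$ and $T$ maps onto $\Hom(P,W)$, we have $\dim\bar T\geq(\rho-k)s$. The form $B_X$ induces a nondegenerate form on $\Hom(\Phi,W)$ for which $\bar T$ is totally isotropic. So $(\rho-k)s\leq\rho s/2$, that is, $\rho\leq2k$.

Suppose that $\rho=2k$. Then $\bar T$ has dimension $ks$. Its preimage in $U\otimes W$ has dimension $(D-k)s+ks=Ds$ and contains $T$, while $\dim T\geq Ds$. So $T$ equals this preimage. In particular $\ker X\otimes W\subseteq T$, and $T\to\Hom(P,W)$ is a bijection. Together with $q_i\otimes w_i\in T$, this gives (a).

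Identify $K\otimes W$ with the dual of $U\otimes W$, using the form on $W$, and let $F$ be the annihilator of $T$. Then $\dim F=ks$, and $(Y\otimes1)T\subseteq F$ for all $Y\in\cX$. As $(X\otimes1)T\cong\bar T$, we get $F=(X\otimes1)T$. So for $u\in U_i$ we have $Yu\otimes w_i\in(X\otimes1)T$. It follows that $Yu=Xu'$ for some $u'$, and that $u'\otimes w_i\in T+\ker X\otimes W=T$. This proves (b). Part (c) is the identity $B_Y(u\otimes w_i,u'\otimes w_j)=0$.
\end{proof}

\begin{lemma}\label{lem:lower}
Suppose that $G$ is $D$-connected, and let $\cX'$ be a subspace of $\cX$ whose members all have rank at most three. Then $\dim\cX'\leq\binom k2$. If $k=\dim\cX'=3$, then $\cX'=\langle\alpha_1\circ\alpha_2,\alpha_1\circ\alpha_3,\alpha_2\circ\alpha_3\rangle$ for some independent $\alpha_1,\alpha_2,\alpha_3\in K$.
\end{lemma}
\begin{proof}
We may assume that $\cX'\neq0$. Let $S$ be the set of vertices $i$ with $\cX'q_i=0$, and choose $X\in\cX'$ with $Xq_i\neq0$ for all $i\notin S$. The nondegenerate space $U/\ker X$ has dimension at most three, so it contains no totally isotropic plane. Hence adjacent vertices outside $S$ have parallel images in it. If $G-S$ were connected, then all these images would be parallel and isotropic, giving $X=0$. So $S$ separates $G$.

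Thus $|S|\geq D$, and $\dim K^S\leq k$ by (\ref{eq:gp}). Now $\cX'\subseteq\Sym K^S$. Choose a basis of $(K^S)^*$ among the images of the $q_i$. Every member of $\cX'$ has zero diagonal in this basis, and both statements follow.
\end{proof}

\section{Combinatorial characterisations}\label{sec:comb}

In this section we prove the main theorems. Until their statements we assume that
\[
G\text{ is $D$-connected},\qquad s\geq1,\qquad 1\leq k\leq3 .
\]
Let $\rho$ be the largest rank in $\cX$. Proposition~\ref{prop:identity}(a) and Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
\begin{equation}\label{eq:rho}
4\leq\rho\leq2k .
\end{equation}
This already excludes $k=1$.

\subsection{Interior vertices}

We write $N(C)$ for the set of neighbours of a vertex set $C$ that lie outside $C$, and $N[i]=N(i)\cup\{i\}$. Put $K_i=K^{N[i]}$. Then $\cX q_i\subseteq K_i$, and $\dim K_i\leq k$ by (\ref{eq:gp}). So $r(q_i)\leq k$. We call $i$ \emph{interior} if $r(q_i)=k$. In that case $K_i=\cX q_i$, and the annihilator
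\[
L_i=\langle q_j:j\in N[i]\rangle
\]
of $K_i$ has dimension $D$. The aim of this subsection is to show that interior vertices are not needed to span $U$.

\begin{lemma}\label{lem:interior}
If $i$ is interior, then $Y(L_i,L_i)=0$ for all $Y\in\cX$.
\end{lemma}
\begin{proof}
Suppose first that some $X\in\cX$ has rank $2k$. If $w_i=0$, then $e_i\in K$, and $K^{N(i)}\supseteq K_i+\langle e_i\rangle$ has dimension more than $k$. This contradicts (\ref{eq:gp}), so $w_i\neq0$. By Lemma~\ref{lem:upper} we have $K_i=\cX q_i\subseteq XU_i$ and $\dim XU_i\leq D-\dim\ker X=k$. Hence $XU_i=K_i$, $\dim U_i=D$ and $\cX U_i\subseteq K_i$.

The last inclusion says that $Y(U_i,L_i)=0$ for all $Y\in\cX$. So the annihilator of $U_i$, which has dimension $k$, contains $\cX q_i=K_i$. Therefore $U_i=L_i$, and the lemma follows in this case.

By (\ref{eq:rho}), the remaining case is $k=3$ and $\rho\leq5$. Write $L=L_i$, and suppose that some member of $\cX$ is nonzero on $L\times L$. Let $\cX_0=\{Y\in\cX:Yq_i=0\}$. For nonzero $y\in K_i$, let
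\[
H_y=\{u\in U:y(u)=0\},\qquad \cX_y=\{Y\in\cX:Yq_i\in\langle y\rangle\}.
\]
Then $\dim\cX_0\geq3$ and $\dim\cX_y\geq4$. If $Y\in\cX_y\setminus\cX_0$, then $q_i$ is isotropic for $Y$ and has orthogonal complement $H_y$. So $\rank Y=2+\rank Y|_{H_y}$. Such $Y$ are dense in $\cX_y$, and hence
\begin{equation}\label{eq:three}
\rank Y|_{H_y}\leq3\qquad(Y\in\cX_y).
\end{equation}

\begin{claim}\label{claim:alt}
One of the following holds.
\begin{itemize}
\item[(i)] Every member of $\cX_0$ vanishes on $L\times L$.
\item[(ii)] $\cX_0=\langle\alpha_1\circ\alpha_2,\alpha_1\circ\alpha_3,\alpha_2\circ\alpha_3\rangle$, where $\alpha_1,\alpha_2,\alpha_3$ span a $3$-dimensional space different from $K_i$.
\end{itemize}
\end{claim}
\begin{proof}[Proof of Claim]
Let $Y\in\cX_0$ be nonzero on $L\times L$, and suppose that $K_i\subseteq\im Y$. Then $\ker Y\subseteq L$ and $\dim(L/\ker Y)=\rank Y-3$. This dimension is at least two, because $L$ is spanned by null vectors. So $\rank Y=5$. The inverse form on $\im Y$ cannot vanish on the $3$-dimensional space $K_i$, so some $y\in K_i$ is not isotropic for it. Then $Y|_{H_y}$ has rank four, contrary to (\ref{eq:three}).

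Hence there is $y\in K_i\setminus\im Y$. For this $y$ we have $H_y+\ker Y=U$, so $\rank Y=\rank Y|_{H_y}\leq3$. If (i) fails, then such $Y$ are dense in $\cX_0$, and Lemma~\ref{lem:lower} gives the form in (ii). The $\alpha_t$ do not span $K_i$, since they would then vanish on $L$.
\end{proof}

Let $B=\{j\in V:q_j\in L\}$ and $A=V\setminus B$. So $B$ is the common zero set of $K_i$. Choose $X\in\cX$ that is nonzero on $L\times L$ and such that $y=Xq_i$ is nonzero at every vertex of $A$. In case (ii) we also require that $y\notin\langle\alpha_1,\alpha_2,\alpha_3\rangle$. This is possible because each condition excludes a proper subspace of $\cX$. Put $H=H_y$ and $\cL=\{Y|_H:Y\in\cX_y\}$. Note that $L\subseteq H$ and $H^*=K/\langle y\rangle$.

\begin{claim}\label{claim:square}
The restriction map $\cX_y\to\cL$ is injective. Moreover, if $\xi,\zeta\in H^*$, $\xi\neq0$, and both $\xi\circ\xi$ and $\xi\circ\zeta$ lie in $\cL$, then $\zeta$ vanishes on $L$.
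\end{claim}
\begin{proof}[Proof of Claim]
Let $C$ be a component of $G[A]$. The set $N(C)\subseteq B$ separates $C$ from $i$, so it has at least $D$ vertices. By (\ref{eq:gp}), the vectors $q_j$ with $j\in N(C)$ span $L$.

Suppose that $Y=\xi\circ\zeta+y\circ\psi\in\cX$, where $\zeta,\psi\in K$, $\xi\in K_i$, and $\xi=t_Cy$ on $C$ for some constant $t_C$. For an edge $jl$ with $j\in N(C)$ and $l\in C$, we have $0=Y_{jl}=y_l(t_C\zeta_j+\psi_j)$. Hence
\begin{equation}\label{eq:tc}
t_C\zeta+\psi\ \text{ vanishes on }L .
\end{equation}

A member of $\cX$ that vanishes on $H\times H$ has the form $y\circ\psi$. By (\ref{eq:tc}) with $\xi=0$, the vector $\psi$ vanishes on $B$. It also vanishes on $A$, because the diagonal of $y\circ\psi$ is zero. This proves injectivity.

For the second statement, lift $\xi$ and $\zeta$ to $K$, so that $\xi\circ\zeta+y\circ\psi\in\cX$ for some $\psi$. Since $\xi\circ\xi\in\cL$, the functional $\xi$ vanishes on every null vector in $H$. These include $q_j$ for $j\in B$, and $q_l/y_l-q_m/y_m$ for every edge $lm$ of $G[A]$. So $\xi\in K_i$, and $\xi/y$ is a constant $t_C$ on each component $C$ of $G[A]$. These constants are not all equal, as $\xi\notin\langle y\rangle$. Subtracting two instances of (\ref{eq:tc}) completes the proof.
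\end{proof}

Thus $\dim\cL\geq4$, and by (\ref{eq:three}) we may apply Lemma~\ref{lem:rank3} to $\cL$.

Suppose that $\cL\subseteq\Sym\Phi$ with $\dim\Phi=3$. There are $j,l\in B$ with $X_{jl}\neq0$, and the images of $q_j$ and $q_l$ in $\Phi^*$ are independent. Extend them to a basis of $\Phi^*$, and let $\zeta,\zeta',\xi$ be the dual basis. As $q_j$ and $q_l$ are null,
\[
\cL\subseteq\langle\zeta\circ\zeta',\ \xi\circ\zeta,\ \xi\circ\zeta',\ \xi\circ\xi\rangle,
\]
and equality holds because $\dim\cL\geq4$. Since $\zeta(q_j)=1$, this contradicts Claim~\ref{claim:square}.

Hence $\cL\subseteq\eta\circ H^*+\langle\varphi\circ\varphi\rangle$. The restriction of $X$ to $L$ is nonzero and $L$ is spanned by null vectors, so this restriction is not a multiple of a square. Therefore $\eta$ does not vanish on $L$.

In case (ii) of Claim~\ref{claim:alt}, the $\alpha_t$ remain independent on $H$. So two of them are independent on $\ker\eta$, and their product has rank two there. This is impossible, as every member of $\cL$ has rank at most one on $\ker\eta$.

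In case (i), let $\mathcal R$ be the space of forms in $\eta\circ H^*+\langle\varphi\circ\varphi\rangle$ that vanish on $L\times L$. Let $L^0\subseteq H^*$ be the annihilator of $L$, which has dimension two. Then $\mathcal R\cap(\eta\circ H^*)=\eta\circ L^0$, so $\dim\mathcal R\leq3$. But $\mathcal R$ contains the restriction of $\cX_0$, which has dimension at least three. So $\mathcal R$ equals this restriction and lies in $\cL$.

In particular, $\mathcal R$ contains a form outside $\eta\circ H^*$. It follows that $\varphi\notin\langle\eta\rangle$ and that $\varphi$ vanishes on $L\cap\ker\eta$. So $\xi=\varphi-c\eta$ is a nonzero member of $L^0$ for some $c\in\R$. Now $\xi\circ\xi$ and $\xi\circ\eta$ both lie in $\mathcal R\subseteq\cL$, which again contradicts Claim~\ref{claim:square}.
\end{proof}

\begin{lemma}\label{lem:span}
The vectors $q_j$ with $r(q_j)\leq k-1$ span $U$.
\end{lemma}
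\begin{proof}
Let $i$ be interior, and let $C$ be its component in the subgraph induced by the interior vertices. If $j,l\in C$ are adjacent, then $q_l\in L_j$. So $K_l=\cX q_l\subseteq K_j$ by Lemma~\ref{lem:interior}, and hence $L_l=L_j$. Thus $q_j\in L_i$ for all $j\in C\cup N(C)$.

Since $L_i\neq U$, the set $N(C)$ separates $G$ and has at least $D$ vertices. By (\ref{eq:gp}), the corresponding vectors span $L_i$, which contains $q_i$. No vertex of $N(C)$ is interior, so the lemma follows.
\end{proof}

\subsection{Deficiency at most three}

\begin{theorem}\label{thm:two}
Let $G$ be a graph on $n\geq d+2$ vertices. Suppose that a generic framework $(G,p)$ in $\R^d$ has a nonzero stress matrix of rank at least $n-d-3$. Then $G$ is globally rigid in $\R^d$ if and only if $G$ is $(d+1)$-connected.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:known} and (\ref{eq:rho}), it suffices to rule out a $D$-connected graph with $s\geq1$ and $k=2$. By Lemma~\ref{lem:span}, the space $U$ has a basis of vectors $q_j$ with $r(q_j)\leq1$. The members of $\cX$ have zero diagonal in this basis, and $\dim\cX\geq3$. So Lemma~\ref{lem:leading}(b) gives $\rho\geq6$, contrary to (\ref{eq:rho}).
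\end{proof}

\begin{theorem}\label{thm:three}
Let $G$ be a graph on $n\geq d+2$ vertices. Suppose that a generic framework $(G,p)$ in $\R^d$ has a stress matrix of rank at least $n-d-4$. Then the following are equivalent.
\begin{itemize}
\item[(a)] $G$ is globally rigid in $\R^d$.
\item[(b)] $G$ is $(d+1)$-connected and redundantly rigid in $\R^d$.
\item[(c)] $G$ is $(d+1)$-connected, and every edge lies in the support of a stress of $(G,p)$.
\end{itemize}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:known}(b) shows that (a) implies (b), and (b) clearly implies (c). Assume (c). Then $s\geq1$, and by Theorem~\ref{thm:two} it suffices to rule out $k=3$. We may choose $\Omega$ of rank $s$ so that $\Omega_{ij}\neq0$ for every edge $ij$. In particular $w_i\neq0$ for all $i$.

By Lemmas~\ref{lem:span} and~\ref{lem:leading}(b) and by (\ref{eq:rho}), some $X\in\cX$ has rank $6=2k$. Lemma~\ref{lem:upper} gives $\cX q_i\subseteq\im X$ for all $i$, so every member of $\cX$ annihilates $\ker X$. We therefore work in the $6$-dimensional space $\bar U=U/\ker X$. Bars denote images in $\bar U$, and orthogonality refers to $X$. Let $S=\{i:\bar q_i=0\}$. Since $\im X\subseteq K^S$, we have $|S|\leq D-3$ by (\ref{eq:gp}). So $G-S$ is connected.

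Call a subspace $Z\subseteq\bar U$ \emph{invariant} if $YZ\subseteq XZ$ for all $Y\in\cX$. In this case $Y(Z,Z^\perp)=0$ for all $Y\in\cX$, and $Z^\perp$ is invariant too. Intersections of invariant subspaces are invariant. By Lemma~\ref{lem:upper}, each $\bar U_i$ is invariant, contains $\bar q_i$ and has dimension at most three. Also $\bar U_j\subseteq\bar U_i^\perp$ whenever $\Omega_{ij}\neq0$.

By Lemma~\ref{lem:span}, any nonzero null vector $u\in\bar U$ extends to a basis by five vectors $\bar q_j$ with $r(q_j)\leq2$. Lemma~\ref{lem:leading}(a) then gives $12\leq r(u)+10$. Hence
\begin{equation}\label{eq:inv}
2\leq r(u)\leq\dim Z\quad\text{for every invariant $Z$ containing $u$.}
\end{equation}

\begin{claim}
$\dim\bar U_i=3$ for all $i\notin S$.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose that $i\notin S$ and that $Z=\bar U_i$ has dimension two. By (\ref{eq:inv}) we have $\cX\bar q_i=XZ$. Since $\bar q_i$ is null, it lies in $Z^\perp$. Applying (\ref{eq:inv}) to $Z\cap Z^\perp$ gives $Z\subseteq Z^\perp$. So all vectors of $Z$ are null, and by (\ref{eq:inv}) its only invariant subspaces are $0$ and $Z$.

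We show that the property $Z\subseteq\bar U_j\subseteq Z^\perp$ passes from a vertex $j$ to each neighbour $l\notin S$. We have $\bar U_l\subseteq\bar U_j^\perp\subseteq Z^\perp$. If $Z\not\subseteq\bar U_l$, then $Z\cap\bar U_l=0$. As $\dim Z^\perp=4$, the space $\bar U_l$ then has dimension two, and so it is totally isotropic by the previous paragraph. This makes $Z\oplus\bar U_l$ a totally isotropic subspace of dimension four, which is impossible.

The vertex $i$ has the property and $G-S$ is connected. So every $\bar q_j$ lies in $Z^\perp$, although these vectors span $\bar U$. This is a contradiction.
\end{proof}

It follows that $\bar U_j=\bar U_i^\perp$ for every edge $ij$ of $G-S$. So the spaces $\bar U_i$ with $i\notin S$ take only the values $Z$ and $Z^\perp$, for some $3$-dimensional invariant $Z$. Since the $\bar q_i$ span $\bar U$, we have $\bar U=Z\oplus Z^\perp$. Let $A$ and $B$ be the two corresponding classes of $V\setminus S$. The vectors $\bar q_i$ with $i\in A$ span $Z$, and those with $i\in B$ span $Z^\perp$.

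As $Z\not\subseteq Z^\perp$, we have $\Omega_{ij}=0$ for all $i,j\in A$, including $i=j$. So the columns $w_i$ with $i\in A$ span a totally isotropic subspace of $W$. Its dimension is $|A|-\dim K^{V\setminus A}$. This is at least $|A|-3$ by (\ref{eq:gp}), because $V\setminus A$ contains all neighbours of a vertex of $A$. Thus $|A|\leq3+s/2$, and likewise $|B|\leq3+s/2$. Since $n=D+3+s$ and $|S|\leq D-3$, we obtain
\[
|S|=D-3,\qquad |A|=|B|=3+s/2\geq4 .
\]

No two vectors $\bar q_i,\bar q_j$ with distinct $i,j\in A$ are parallel. Otherwise $K^{S\cup\{i,j\}}$ would have dimension at least five, whereas (\ref{eq:gp}) gives four. So $Z$ contains a basis of null vectors, and a fourth null vector parallel to none of them. Hence the restrictions of $\cX$ to $Z$ form a space of dimension at most two. The same holds for $Z^\perp$. As $Y(Z,Z^\perp)=0$ for all $Y\in\cX$, we get $\dim\cX\leq4$. This contradicts Proposition~\ref{prop:identity}(a).
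\end{proof}

\subsection{Sharpness}\label{sec:sharp}

For $d\geq2$, take two copies of $K_{d+2}$ with $d-2$ common vertices, and join their private parts by three disjoint edges. This graph is $(d+1)$-connected and has $n=d+6$ vertices. Its two cliques give a stress matrix of rank $2=n-d-4$. The cliques have three relative degrees of freedom, so the graph is not redundantly rigid and hence not globally rigid. Thus the rank bound in Theorem~\ref{thm:two} cannot be lowered. The octahedron in $\R^3$ shows that the word `nonzero' is also needed.

For $d\geq3$, let $H_d$ be the join of $K_{5,5}$ and $K_{d-3}$. It is the $(d-3)$-fold cone over Connelly's example; see \cite{Con91,CW}. It has $n=d+7$ vertices and is $(d+2)$-connected. It is rigid in $\R^d$, because $K_{5,5}$ is rigid in $\R^3$ \cite{BR} and coning raises the dimension of rigidity by one \cite{Wcone}. It has $dn-\binom{d+1}2+1$ edges, so its generic stress is unique up to scale.

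Let $A$ and $B$ be the sides of $K_{5,5}$, and let $S$ be the remaining vertices. The rows of a generic $P$ have a linear dependence $\lambda$ with support $A\cup S$, and a linear dependence $\mu$ with support $B\cup S$. Then $\lambda\circ\mu\in\St(P)$ has rank $2=n-d-5$. It is nonzero on every edge. For edges inside $S$ this holds because the ratios of the entries of $\lambda$ on $S$ vary with the rows in $A$, which do not affect $\mu$. So $H_d$ is redundantly rigid and has deficiency four. Thus the rank bound in Theorem~\ref{thm:three} cannot be lowered.

\section{Small graphs and splitting operations}\label{sec:appl}

We now give two consequences whose hypotheses do not mention stresses.

\subsection{The smallest counterexample}

\begin{theorem}\label{thm:smallest}
Let $G$ be a $(d+1)$-connected graph with $d+2\leq n\leq d+7$ vertices that is redundantly rigid in $\R^d$. Then $G$ is globally rigid in $\R^d$, unless $d\geq3$ and $G\cong H_d$.
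\end{theorem}
\begin{proof}
Suppose that $G$ is not globally rigid. Choose $\Omega$ of rank $s$ that is nonzero on every edge. Theorem~\ref{thm:three} gives $k\geq4$, so $s\leq2$. If $s=1$, then $\Omega$ has no zero entry and $G$ is complete, which is impossible. Hence $s=2$, $k=4$ and $n=D+6$. Let $m$ be the number of edges of the complement $\bar G$. Redundant rigidity and Proposition~\ref{prop:identity}(a) give
\begin{equation}\label{eq:counts}
m\leq\binom{n-d}2-1=20,\qquad\dim\cX\geq10 .
\end{equation}

The $w_i$ are nonzero vectors in the plane $W$, and distinct vertices $i,j$ are adjacent in $\bar G$ exactly when $\langle w_i,w_j\rangle=0$. For a line $\ell\subseteq W$ through the origin, let $V_\ell=\{i:w_i\in\ell\}$. Each nontrivial component of $\bar G$ is either complete bipartite with sides $V_\ell$ and $V_{\ell^\perp}$, where $\ell\neq\ell^\perp$, or complete on $V_\ell$, where $\ell=\ell^\perp$.

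If $V_\ell\neq\emptyset$, then the space $K_\ell=K\cap\R^{V_\ell}$ is cut out of $\R^{V_\ell}$ by one equation with nonzero coefficients. So it has dimension $|V_\ell|-1$, and (\ref{eq:gp}) forces $|V_\ell|\leq5$. Every $X\in\cX$ is block diagonal with respect to the components of $\bar G$, and each of its columns lies in some $K_\ell$. We bound the contribution of each component to $\dim\cX$.

A component $K_{a,b}$ has $a+b\leq6$, since $G$ is $D$-connected. Its block lies in $K_\ell\circ K_{\ell^\perp}$, so it contributes at most $(a-1)(b-1)<ab/2$. The block of a complete component on $a$ vertices is a member of $\Sym K_\ell$ with zero diagonal. It contributes $0$ if $a=2$, and at most $\binom a2-a$ if $3\leq a\leq5$. This is at most half the number of its edges, with equality only for $a=5$.

Thus $\dim\cX\leq m/2$, with equality only if every nontrivial component is $K_5$. By (\ref{eq:counts}), equality holds and $m=20$. So $\bar G$ consists of two copies of $K_5$ and $d-3$ isolated vertices.
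\end{proof}

\subsection{Vertex splits and spider splits}

A \emph{split} of a graph $H$ replaces a vertex $v$ by two vertices $a$ and $b$, and joins each neighbour of $v$ to at least one of them. In a \emph{vertex split}, $a$ and $b$ are adjacent and have $d-1$ common neighbours. In a \emph{spider split}, they are non-adjacent and have $d$ common neighbours. The proof of the next lemma is Whiteley's limit argument \cite{Wsplit}, with the rank of the stress matrix recorded.

\begin{lemma}\label{lem:split}
Let $H$ be rigid in $\R^d$, with at least $d+2$ vertices, and let $G$ be obtained from $H$ by a vertex split or a spider split. Then $G$ is rigid in $\R^d$ and $s_d(G)\geq s_d(H)$.
\end{lemma}
\begin{proof}
Let $(H,p)$ be generic, and let $C$ be the set of common neighbours of $a$ and $b$. Place $a$ at $p(v)$ and $b$ at $p(v)+\varepsilon z$. For a spider split take $z=0$. For a vertex split choose $z$ to extend $\{p(c)-p(v):c\in C\}$ to a basis of $\R^d$. Let $R_\varepsilon$ be the rigidity matrix of this framework, with the row of $ab$, if present, divided by $\varepsilon$. Let $R_0$ be its limit as $\varepsilon\to0$.

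A row dependence of $R_0$ gives a stress of $(H,p)$, by adding the coefficients of $ac$ and $bc$ for each $c\in C$. This correspondence is a bijection. Indeed, the $d$ equations at $a$ determine uniquely the coefficients of the edges $ac$ and of $ab$, if present, and the equations at $b$ then follow from equilibrium at $v$. Since $|E(G)|=|E(H)|+d$, the rank of $R_0$ is $d|V(G)|-\binom{d+1}2$. So $R_\varepsilon$ has this rank for all small $\varepsilon$. Hence $G$ is rigid, these frameworks are regular, and the row dependences vary continuously with $\varepsilon$.

Take a stress matrix of $(H,p)$ of rank $s_d(H)$, and extend its stress continuously in this way. On the hyperplane $x_a=x_b$, the edge $ab$ contributes nothing to the quadratic form of the extension. So the restricted forms converge to the form of the chosen stress of $H$. For small $\varepsilon\neq0$ they have rank at least $s_d(H)$, and Lemma~\ref{lem:persist} completes the proof.
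\end{proof}

\begin{corollary}\label{cor:split}
Let $H$ be globally rigid in $\R^d$, with at least $d+2$ vertices. Suppose that $G$ has a subgraph obtained from $H$ by a possibly empty sequence of vertex splits and spider splits.
\begin{itemize}
\item[(a)] If $|V(G)|\leq|V(H)|+2$, then $G$ is globally rigid in $\R^d$ if and only if it is $(d+1)$-connected.
\item[(b)] If $|V(G)|=|V(H)|+3$, then $G$ is globally rigid in $\R^d$ if and only if it is $(d+1)$-connected and redundantly rigid.
\end{itemize}
\end{corollary}
\begin{proof}
A stress of a subgraph extends by zero. So Lemma~\ref{lem:split} gives $s_d(G)\geq s_d(H)=|V(H)|-d-1\geq1$. Now apply Theorems~\ref{thm:two} and~\ref{thm:three}.
\end{proof}

A vertex split in which $a$ and $b$ both have degree at least $d+1$ preserves $(d+1)$-connectivity. So part (a), for a single vertex split, recovers the global rigidity theorem of \cite{Cru}.

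\section{Concluding remarks}\label{sec:concl}

1) The hypothesis on the deficiency in our main theorems is algebraic, and we do not obtain a combinatorial characterisation of all globally rigid graphs. The next open case is deficiency four. We have identified the counterexamples of this deficiency only when $s=2$.

\medskip\noindent
2) Proposition~\ref{prop:identity} and Lemma~\ref{lem:upper} hold for every $k$. For $2\leq k\leq d+1$, take two large cliques with $d+1-k$ common vertices and join their private parts by $\binom k2$ disjoint edges. This graph has deficiency at most $k$ and connectivity $d+1-k+\binom k2$, and it is not globally rigid. Theorem~\ref{thm:two} shows that, for $k=2$, no graph with a nonzero stress and deficiency $k$ has higher connectivity. We do not know whether the same is true for larger $k$.

\medskip\noindent
3) We have worked with the kernel of one stress matrix of maximum rank. The shared stress kernel of \cite{GHT} is the intersection of the kernels of all stress matrices, and it can be smaller. It would be interesting to know whether Theorems~\ref{thm:two} and~\ref{thm:three} remain true when the deficiency is measured by this kernel.

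\end{document}
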